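\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\Lc}{L^2_{\rm comp}}
\newcommand{\Ll}{L^2_{\rm loc}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{Viscosity limits via Mehler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zworski's theorem that the eigenvalues of
$-\Delta+V-i\epsilon x^2$, $V\in L^\infty_{\rm comp}(\RR^n)$, converge to the
resonances of $-\Delta+V$ as $\epsilon\to0+$. Complex scaling is replaced by
bending the contour in the Laplace transform of Mehler's kernel.
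\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zworski \cite{Zw} proved that scattering resonances are limits of eigenvalues of
operators with a weak quadratic absorbing potential. The purpose of this note is
to derive his theorem from the heat kernel of the harmonic oscillator, Cauchy's
theorem and the analytic Fredholm theorem.

Let $V\in L^\infty_{\rm comp}(\RR^n)$, $n\geq1$, be real or complex valued, and put
\[
P:=-\Delta+V,\qquad \Sigma:=\{z\neq0:\ -\pi/4<\arg z<7\pi/4\}.
\]
As an operator $\Lc\to\Ll$, the resolvent $R_V(z)=(P-z)^{-1}$ extends
meromorphically from the upper half-plane to $\Sigma$. Its poles are the
\emph{resonances}, and the multiplicity of $z_0$ is
\begin{equation}\label{eq:m}
m(z_0):=\rank\oint_{|z-z_0|=\delta}R_V(z)\,dz,\qquad 0<\delta\ll1,
\end{equation}
see \cite{DZ}. (The extension is reproved in \S\ref{s:mc}.) The operators
\[
P_\epsilon:=-\Delta+V-i\epsilon x^2,\qquad \epsilon>0,
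\]
have discrete spectrum, and we count their eigenvalues with algebraic
multiplicity.

\begin{thm}[Zworski]\label{t:1}
As $\epsilon\to0+$, the eigenvalues of $P_\epsilon$ converge to the resonances
of $P$, uniformly on compact subsets of $\Sigma$. More precisely, suppose that
$\Omega\Subset\Sigma$ is open, that $\partial\Omega$ contains no resonance, and
that $z_1,\dots,z_M$ are the resonances in $\Omega$, repeated according to
multiplicity. Then for small $\epsilon>0$ there are exactly $M$ eigenvalues of
$P_\epsilon$ in $\Omega$, and they can be labelled so that
$z_j(\epsilon)\to z_j$.
\end{thm}

\noindent
{\bf Remarks.} 1. The finer statement \cite[Theorem 2]{Zw}, that the cut-off
spectral projections are smooth up to $\epsilon=0$, is proved in \S\ref{s:poc}
for all of $\Sigma$.

\noindent
2. The proof is unchanged for the potential $e^{-i\gamma}\epsilon x^2$,
$0<\gamma<\pi$, and the sector $-\gamma/2<\arg z<2\pi-\gamma/2$. One takes
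$\mu=e^{-i\gamma/2}$ in \S\ref{s:dho}.

\medskip

Absorbing potentials came from computational chemistry, see Seideman--Miller
\cite{SM} and Riss--Meyer \cite{RM}. The obstacle to justifying the limit
$\epsilon\to0+$ is already present when $V=0$. The operator
$-\Delta-i\epsilon x^2$, studied by Davies \cite{Da}, is far from normal, and
for $-\pi/4<\arg z<0$ the $L^2$ norm of its resolvent is exponentially large in
$\epsilon^{-1/2}$. One has to show that the resolvent converges nonetheless once
it is cut off in space. In \cite{Zw} this is done by exterior complex scaling,
which requires holomorphic extension of solutions, invariance of two resolvents
under the deformation, and a parametrix uniform in $\epsilon$. Xiong
\cite{X1,X3} extended that method to dilation analytic and black box
perturbations. Kameoka--Nakamura \cite{KN} and Xiong \cite{X2} treated
oscillating and exponentially decaying potentials by deforming the Fourier
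variable and using the semiclassical calculus. Those papers cover perturbations
which we do not consider.

Here the only variable to become complex is time. The resolvent is the Laplace
transform of Mehler's kernel. For $x,y$ in a ball and $|t|\geq1$, that kernel is
bounded, uniformly in $\epsilon$, in every sector $|\arg t|\leq\theta<\pi/2$.
Bending the contour of integration at $t=1$ then gives at once the continuation
of the cut-off resolvent to $\Sigma$ and its convergence.

The ingredients are not new. Mehler's formula with complex coefficients is in
H\"ormander \cite{Ho} and Boulton \cite{Bo}. Boulton used it for $L^2$ resolvent
bounds at fixed coupling, with $t$ in the smaller sector where the semigroup is
contractive. Rotating the contour is the classical way of continuing a Laplace
transform. The reduction to a Fredholm family in \S\ref{s:mc} is the one used in
\cite{Zw}. For multiplicities, \cite{Zw,KN,X2} rely on trace formulas and the
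Rouch\'e theorem of Gohberg--Sigal \cite{GS}. We give a short direct argument
instead, which counts the dimension of the kernel of a Toeplitz operator, in the
spirit of Gohberg--Krein \cite{GK}. We are not aware of an earlier proof of
Theorem \ref{t:1} along these lines.

\medskip
\noindent
{\bf Notation.} For a ball $B\subset\RR^n$ we identify $L^2(B)$ with the
functions in $L^2(\RR^n)$ vanishing outside $B$, and $1_B$ is the projection
onto this subspace. Continuity, smoothness and holomorphy of families of
operators refer to the operator norm. For operators $\Lc\to\Ll$ this is
understood after multiplying on both sides by $1_B$, for every $B$.

\section{Review of Mehler's formula}\label{s:meh}

For $\epsilon\geq0$ and $\Re\mu>0$ let
\[
H_{\epsilon,\mu}:=-\mu^{-1}\Delta+\mu\epsilon x^2
\]
be the operator defined by the form
$\mu^{-1}\|\nabla u\|^2+\mu\epsilon\|xu\|^2$ on
$\mathcal D_\epsilon:=\{u\in H^1:\sqrt\epsilon\,|x|u\in L^2\}$. By the
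Lax--Milgram lemma, $(H_{\epsilon,\mu}-w)^{-1}$ exists for $\Re w<0$, has norm
at most $1/|\Re w|$, and is holomorphic in $\mu$. For $\epsilon>0$ it is compact,
since the inclusion $\mathcal D_\epsilon\subset L^2$ is.

We put
\[
a(s):=\frac{2s}{\sinh 2s},\qquad b(s):=s\tanh s,
\]
and define, with $s=\sqrt\epsilon\,t$,
\begin{equation}\label{eq:k}
k_\epsilon(t,x,y):=\Big(\frac{\mu\,a(s)}{4\pi t}\Big)^{n/2}
\exp\Big(-\frac{\mu}{4t}\big(a(s)|x-y|^2+2b(s)(|x|^2+|y|^2)\big)\Big).
\end{equation}
Mehler's formula \cite[\S4.3]{Da2} says that for $\mu=1$ and $t>0$ this is the
kernel of $e^{-t(-\Delta+\epsilon x^2)}$. For $\epsilon=0$ it is the free heat
kernel, because $a(0)=1$ and $b(0)=0$. Let $U_\epsilon(t)$ be the integral
operator with kernel \eqref{eq:k}. The passage to complex $\mu$ is standard
(compare \cite{Bo}).

\begin{lem}\label{l:meh}
For $\epsilon\geq0$, $\Re\mu>0$ and $\Re w<0$,
\begin{equation}\label{eq:lap}
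(H_{\epsilon,\mu}-w)^{-1}=\int_0^\infty e^{tw}\,U_\epsilon(t)\,dt .
\end{equation}
\end{lem}

\begin{proof}
For $t>0$ we have $a(s)>0$ and $b(s)\geq0$. Dropping the term with $b$ and
integrating the remaining Gaussian gives
\begin{equation}\label{eq:schur}
\int|k_\epsilon(t,x,y)|\,dy\leq(|\mu|/\Re\mu)^{n/2},\qquad t>0 .
\end{equation}
The kernel is symmetric in $x$ and $y$, so by Schur's test the same constant
bounds $\|U_\epsilon(t)\|$. Hence both sides of \eqref{eq:lap} are holomorphic in
$\mu$. For $\mu>0$ they agree, by Mehler's formula in the variable
$\sqrt\mu\,x$ and the spectral theorem.
\end{proof}

\section{The Davies harmonic oscillator}\label{s:dho}

From now on $\mu:=e^{-i\pi/4}$ and $0\leq\epsilon\leq1$, so that
\[
Q_\epsilon:=-\Delta-i\epsilon x^2=\mu H_{\epsilon,\mu},\qquad
\Sigma=\CC\setminus\mu[0,\infty).
\]
For $\Re(z/\mu)<0$ we write $R_\epsilon(z):=(Q_\epsilon-z)^{-1}$.

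The functions $a$, $b$ and $\log a$ (with $\log a(0)=0$) are holomorphic for
$\Re s>0$, and are holomorphic and even for $|s|<\pi/2$. Since
$a(s)=4se^{-2s}/(1-e^{-4s})$ and $\tanh s=(1-e^{-2s})/(1+e^{-2s})$, for every
$\theta<\pi/2$ we have
\begin{equation}\label{eq:ab}
|a(s)|\leq C_\theta,\qquad |b(s)|+|\log a(s)|\leq C_\theta|s|,\qquad
|\arg s|\leq\theta .
\end{equation}
Thus $k_\epsilon$ extends holomorphically to $\Re t>0$, and it is smooth in
$\epsilon\in[0,1]$ because $s^2=\epsilon t^2$. For a ball $B$, the operators
$U^B_\epsilon(t):=1_BU_\epsilon(t)1_B$, $\Re t>0$, have bounded kernels. They are
compact, holomorphic in $t$ and smooth in $\epsilon$.

The next lemma is the only estimate we need. For Theorem \ref{t:1} the case
$j=0$ is enough.

\begin{lem}\label{l:est}
Fix a ball $B$ and $\theta<\pi/2$. Suppose that either $0<t\leq1$, or $|t|\geq1$
and $|\arg t|\leq\theta$. Then, with constants independent of $t$ and
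$\epsilon\in[0,1]$,
\[
\|\partial_\epsilon^j\,U^B_\epsilon(t)\|\leq C_j(1+|t|)^{2j},\qquad j=0,1,2,\dots
\]
\end{lem}

\begin{proof}
If $|t|\geq1$ and $|\arg t|\leq\theta$, then \eqref{eq:ab} and $|s|\leq|t|$ show
that $a(s)/t$ and $b(s)/t$ are bounded. So $|k_\epsilon|\leq C$ on $B\times B$.
Together with \eqref{eq:schur} this gives, for all $t$ under consideration,
\begin{equation}\label{eq:schurB}
\sup_{x\in B}\int_B|k_\epsilon(t,x,y)|\,dy\leq C .
\end{equation}
Schur's test proves the case $j=0$.

On functions of $s=\sqrt\epsilon\,t$ we have $\partial_\epsilon=t^2\Lambda$, where
$\Lambda:=(2s)^{-1}\partial_s$. For $j\geq1$ the functions $\Lambda^ja$,
$\Lambda^jb$ and $\Lambda^j\log a$ are bounded in $|\arg s|\leq\theta$. For
$|s|\leq1$ this holds because $a$, $b$, $\log a$ are holomorphic functions of
$s^2$. For $|s|\geq1$ it follows from \eqref{eq:ab} in a slightly larger sector
and Cauchy's inequalities. By \eqref{eq:k}, on $B\times B$,
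\[
|\partial_\epsilon^j\log k_\epsilon|\leq C_j\big(|t|^{2j}+|t|^{2j-1}\big),\qquad j\geq1 .
\]
Therefore $|\partial_\epsilon^jk_\epsilon|\leq C_j(1+|t|)^{2j}|k_\epsilon|$, and
we apply \eqref{eq:schurB} and Schur's test again.
\end{proof}

\begin{lem}\label{l:cont}
For every ball $B$ and $0\leq\epsilon\leq1$, the family $1_BR_\epsilon(z)1_B$
extends to a holomorphic family of compact operators on $\Sigma$. The extension
is a $C^\infty$ function of $(\epsilon,z)\in[0,1]\times\Sigma$.
\end{lem}

\begin{proof}
For $|\phi|<\pi/2$ let $\Gamma_\phi$ be the segment $[0,1]$ followed by the ray
$1+e^{i\phi}[0,\infty)$. On the ray, $|t|\geq1$ and $|\arg t|\leq|\phi|$. Put
\[
G^\phi_\epsilon(z):=\frac1\mu\int_{\Gamma_\phi}e^{tz/\mu}\,U^B_\epsilon(t)\,dt,
\qquad z\in\Sigma_\phi:=\{z:\Re(e^{i\phi}z/\mu)<0\}.
\]
For $z$ in a compact subset of $\Sigma_\phi$, the factor $e^{tz/\mu}$ decays
exponentially along $\Gamma_\phi$. By Lemma \ref{l:est}, the integral and all its
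derivatives in $(\epsilon,z)$ converge in norm, uniformly for such $z$ and for
$0\leq\epsilon\leq1$. So $G^\phi_\epsilon(z)$ is compact, holomorphic in $z$ and
smooth in $(\epsilon,z)$.

If $z\in\Sigma_\phi\cap\Sigma_{\phi'}$, the integrand decays exponentially in the
whole sector between the two rays, and Cauchy's theorem gives
$G_\epsilon^\phi(z)=G_\epsilon^{\phi'}(z)$. The half-planes
\[
\Sigma_\phi=\{\pi/4-\phi<\arg z<5\pi/4-\phi\},\qquad|\phi|<\pi/2,
\]
have union $\Sigma$. Finally, $G^0_\epsilon(z)=1_BR_\epsilon(z)1_B$ by
Lemma \ref{l:meh}.
\end{proof}

Since $B$ is arbitrary, $R_\epsilon(z):\Lc\to\Ll$ is now defined for all
$z\in\Sigma$. By analytic continuation, in the sense of distributions,
\begin{equation}\label{eq:QR}
(Q_\epsilon-z)R_\epsilon(z)g=g,\qquad g\in\Lc .
\end{equation}

\section{Meromorphic continuation}\label{s:mc}

We treat $P_0:=P$ and $P_\epsilon$, $\epsilon>0$, together. Fix a ball
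$B\supset\supp V$, and put $\HH:=L^2(B)$ and
\[
A_\epsilon(z):=I+VR_\epsilon(z):\HH\to\HH,\qquad z\in\Sigma .
\]
The analytic Fredholm theorem \cite[Appendix C]{DZ} states the following. If
$K(z)$ is a holomorphic family of compact operators on a connected open set and
$I+K(z)$ is invertible at one point, then it is invertible off a discrete set,
and the inverse is meromorphic with singular Laurent coefficients of finite rank.
This applies to $A_\epsilon$, by Lemma \ref{l:cont} and because
$\|VR_\epsilon(z)\|<1$ when $\Re(z/\mu)<-\|V\|_\infty$.

In that half-plane $(P_\epsilon-z)^{-1}=R_\epsilon(z)(I+VR_\epsilon(z))^{-1}$,
which equals
\begin{equation}\label{eq:RV}
R_{V,\epsilon}(z):=R_\epsilon(z)-R_\epsilon(z)A_\epsilon(z)^{-1}VR_\epsilon(z).
\end{equation}
Formula \eqref{eq:RV} defines a meromorphic family $\Lc\to\Ll$ on $\Sigma$, with
singular Laurent coefficients of finite rank. It satisfies
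\begin{equation}\label{eq:ids}
R_{V,\epsilon}(z)A_\epsilon(z)=R_\epsilon(z)\ \text{ on }\HH,\qquad
R_{V,\epsilon}(z)(P_\epsilon-z)=I\ \text{ on }\CIc ,
\end{equation}
again by analytic continuation. For $\epsilon=0$ it is the continuation $R_V(z)$
used in \eqref{eq:m}. For $\epsilon>0$ the $L^2$ resolvent of $P_\epsilon$ is
compact, hence meromorphic on $\CC$, and \eqref{eq:RV} is its restriction to the
dense subspace $\Lc$. The poles are then the eigenvalues of $P_\epsilon$ in
$\Sigma$.

Let $D\Subset\Sigma$ be a disc such that $A_\epsilon(z)$ is invertible on
$\partial D$. We write $\oint$ for $\frac1{2\pi i}\int_{\partial D}$, and define
the finite rank operator
\begin{equation}\label{eq:Pi}
\Pi_\epsilon:=-\oint R_{V,\epsilon}(z)\,dz:\Lc\to\Ll .
\end{equation}
For $\epsilon>0$ this is the restriction of the spectral projection, so its rank
is the number of eigenvalues of $P_\epsilon$ in $D$.

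To compare these ranks for different $\epsilon$ we express them as ranks of
projections on one Hilbert space, $X:=L^2(\partial D;\HH)$. Let $X_+\subset X$ be
the closure of the polynomials in $z$ with coefficients in $\HH$, let
$X_-:=X_+^\perp$, and let $S_\pm$ be the orthogonal projections onto $X_\pm$. By
Fourier series,
\begin{equation}\label{eq:hardy}
f\in X_+\iff\oint z^kf(z)\,dz=0\quad\text{for all }k\geq0 .
\end{equation}
Multiplication by $A_\epsilon(z)$ is an invertible operator $A_\epsilon$ on $X$.
It maps $X_+$ into $X_+$, as $A_\epsilon(z)$ is holomorphic near $\overline D$.

\begin{lem}\label{l:mult}
For $0\leq\epsilon\leq1$ and $D$ as above, the operator
$E_\epsilon:=S_-A_\epsilon^{-1}S_+A_\epsilon$ is a projection on $X$, and
$\rank E_\epsilon=\rank\Pi_\epsilon$.
\end{lem}

\begin{proof}
We drop the index $\epsilon$, and put
\[
N:=\{f\in X_-:Af\in X_+\},\qquad W:=\Pi(\Lc).
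\]
If $h\in X_+$ then $AS_-A^{-1}h=h-AS_+A^{-1}h\in X_+$, so $S_-A^{-1}h\in N$.
Hence $E$ maps $X$ into $N$. It is the identity on $N$, so it is a projection
onto $N$. We show that
\[
Jf:=\oint R(z)f(z)\,dz
\]
is a bijection from $N$ to $W$.

\emph{$J$ is injective on $N$.} For $f\in N$ and $k\geq0$ put
$f_k:=\oint z^kf(z)\,dz$ and $u_k:=\oint z^kR(z)f(z)\,dz$. By \eqref{eq:hardy},
$Af\in X_+$ means that $f_k=-Vu_k$. By \eqref{eq:QR}, $Qu_k=u_{k+1}+f_k$. Hence
$u_{k+1}=(Q+V)u_k$. If $u_0=Jf=0$, then all $u_k$ and all $f_k$ vanish, and
$f\in X_+\cap X_-=\{0\}$.

\emph{$W\subset J(N)$.} Let $g\in\Lc$ and $h(z):=VR(z)g$, so that $h\in X_+$.
Since $R(z)$ is holomorphic near $\overline D$, the map $J$ vanishes on $X_+$,
and \eqref{eq:RV} gives
\[
\Pi g=J(A^{-1}h)=J(S_-A^{-1}h)\in J(N).
\]

\emph{$J(N)\subset W$.} The space $W$ is finite dimensional, hence closed in
$\Ll$. We claim that
\begin{equation}\label{eq:mom}
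\oint z^kR_V(z)g\,dz\in W,\qquad g\in\Lc,\quad k\geq0 .
\end{equation}
For $k=0$ this is the definition of $W$. If $g\in\CIc$, then $Pg\in\Lc$ and
\eqref{eq:ids} gives $\oint z^{k+1}R_V(z)g\,dz=\oint z^kR_V(z)Pg\,dz$. By
density, the claim for $k$ implies the claim for $k+1$. Now let $f\in N$. By
\eqref{eq:ids}, $Jf=\oint R_V(z)(Af)(z)\,dz$, and $Af\in X_+$ is a limit of
polynomials. So $Jf\in W$ by \eqref{eq:mom}.
\end{proof}

We note that \eqref{eq:mom}, for a small disc around $z_0$, also shows that
$m(z_0)>0$ whenever $z_0$ is a pole of $R_{V,0}$.

\section{Proof of convergence}\label{s:poc}

Theorem \ref{t:1} is a consequence of the following local statement.

\begin{thm}\label{t:2}
Let $z_0\in\Sigma$ and $D=\{|z-z_0|<\delta\}$. For every sufficiently small
$\delta>0$ there is an $\epsilon_0>0$ such that, for $0<\epsilon\leq\epsilon_0$,
the operator $P_\epsilon$ has no eigenvalue on $\partial D$ and exactly $m(z_0)$
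eigenvalues in $D$. Moreover, for $\Pi_\epsilon$ given by \eqref{eq:Pi} and any
$\chi\in\CIc(\RR^n)$,
\[
\epsilon\longmapsto\chi\Pi_\epsilon\chi\quad\text{belongs to}\quad
C^\infty\big([0,\epsilon_0];\mathcal L(L^2(\RR^n))\big).
\]
\end{thm}

\begin{proof}
For small $\delta$ we have $\overline D\subset\Sigma$, and $A_0(z)$ is invertible
on $\overline D\setminus\{z_0\}$. Thus $\rank\Pi_0=m(z_0)$. By
Lemma \ref{l:cont} there is an $\epsilon_0>0$ such that $A_\epsilon(z)^{-1}$
exists and is smooth for $(\epsilon,z)\in[0,\epsilon_0]\times\partial D$. Formula
\eqref{eq:RV} then shows that $P_\epsilon$ has no eigenvalue on $\partial D$.
Together with Lemma \ref{l:cont}, for a ball containing $B\cup\supp\chi$, it also
shows that $\chi\Pi_\epsilon\chi$ is smooth on $[0,\epsilon_0]$.

The projections $E_\epsilon$ are continuous in $\epsilon$, so after decreasing
$\epsilon_0$ we have $\|E_\epsilon-E_0\|<1$. Each of these two projections is
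then injective on the range of the other, and their ranks agree. By
Lemma \ref{l:mult},
\[
\rank\Pi_\epsilon=\rank E_\epsilon=\rank E_0=\rank\Pi_0=m(z_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Choose disjoint discs in $\Omega$, as small as we like, centred at the distinct
resonances. By Theorem \ref{t:2}, for small $\epsilon$ each contains as many
eigenvalues as the multiplicity of its centre. The rest of $\overline\Omega$ is a
compact set on which $m=0$. By Theorem \ref{t:2} again, it is covered by finitely
many discs that contain no eigenvalue when $\epsilon$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} L.~S. Boulton, \emph{Non-self-adjoint harmonic oscillator, compact
semigroups and pseudospectra}, J. Operator Theory \textbf{47} (2002), 413--429.

\bibitem{Da2} E.~B. Davies, \emph{Heat kernels and spectral theory}, Cambridge
University Press, 1989.

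\bibitem{Da} E.~B. Davies, \emph{Pseudo-spectra, the harmonic oscillator and
complex resonances}, Proc. R. Soc. Lond. A \textbf{455} (1999), 585--599.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering
resonances}, Graduate Studies in Mathematics \textbf{200}, AMS, 2019.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein, \emph{Systems of integral equations
on a half line with kernels depending on the difference of arguments}, Amer.
Math. Soc. Transl. (2) \textbf{14} (1960), 217--287.

\bibitem{GS} I.~C. Gohberg and E.~I. Sigal, \emph{An operator generalization of
the logarithmic residue theorem and the theorem of Rouch\'e}, Mat. Sb. (N.S.)
\textbf{84} (1971), 607--629.

\bibitem{Ho} L. H\"ormander, \emph{Symplectic classification of quadratic forms,
and general Mehler formulas}, Math. Z. \textbf{219} (1995), 413--449.

\bibitem{KN} K. Kameoka and S. Nakamura, \emph{Resonances and viscosity limit for
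the Wigner--von Neumann-type Hamiltonian}, Pure Appl. Anal. \textbf{2} (2020),
861--873.

\bibitem{RM} U.~V. Riss and H.-D. Meyer, \emph{Calculation of resonance energies
and widths using the complex absorbing potential method}, J. Phys. B \textbf{26}
(1993), 4503--4536.

\bibitem{SM} T. Seideman and W.~H. Miller, \emph{Calculation of the cumulative
reaction probability via a discrete variable representation with absorbing
boundary conditions}, J. Chem. Phys. \textbf{96} (1992), 4412--4422.

\bibitem{X1} H. Xiong, \emph{Resonances as viscosity limits for exterior dilation
analytic potentials}, arXiv:2002.12490.

\bibitem{X2} H. Xiong, \emph{Resonances as viscosity limits for exponentially
decaying potentials}, arXiv:2005.01257.

\bibitem{X3} H. Xiong, \emph{Resonances as viscosity limits for black box
perturbations}, arXiv:2102.10232.

\bibitem{Zw} M. Zworski, \emph{Scattering resonances as viscosity limits}, in
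\emph{Algebraic and Analytic Microlocal Analysis}, Springer, 2018;
arXiv:1505.00721.

\end{thebibliography}

\end{document}
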